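\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}

\begin{document}
\title[The number of subword complexity sequences]
{The number of subword complexity sequences,\\ suffix trie profiles, and LCP histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subword complexity sequence of a finite word records how many distinct factors of each length the word has. It is also the profile of the suffix trie of the word. Enayati and Green conjectured that the binary words of length $n$ have about $2^{n/2}$ different complexity sequences. After comparing several descriptions of these sequences, we show that the true number is $\exp(\Theta(\sqrt{n\log n}))$, with explicit constants that do not depend on the alphabet. The same holds for infinite words of period $n$.
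\end{abstract}

\maketitle

\section{Introduction}

\subsection{A problem in combinatorics on words}
Let $w$ be a word of length $n$ over an alphabet of $k$ letters. A \emph{factor} of $w$ is a block of consecutive letters, and $p_w(i)$ denotes the number of distinct factors of length $i$. Thus $p_w(0)=1$, and $p_w(i)=0$ for $i>n$. We use the same notation for infinite words, such as $w^\infty=www\cdots$.

Many words share the same function $p_w$. We ask how many different functions occur.

\begin{definition}[Complexity sequences]\label{def:sequences}
Let $a_k(n)$ be the number of distinct sequences $(p_w(1),\ldots,p_w(n))$, where $w$ runs through the words of length $n$ over $k$ letters. Let $a_k^\circ(n)$ be the number of distinct functions $p_{w^\infty}$ for the same words $w$.
\end{definition}

The same objects appear in string algorithms under other names, which we describe next.

\subsection{Suffix tries}
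The \emph{suffix trie} of $w$ is the rooted tree whose vertices are the factors of $w$. The parent of a nonempty factor is obtained by deleting its last letter.

\begin{definition}[Profiles]\label{def:profiles}
The profile of a rooted tree is the sequence of the numbers of vertices at distance $0,1,2,\ldots$ from the root.
\end{definition}

The profile of the suffix trie is $p_w$, so $a_k(n)$ counts the profiles of suffix tries.

Now sort the nonempty suffixes of $w$ lexicographically. For each of the $n-1$ pairs of neighbours, write down the length of their longest common prefix. This is the \emph{LCP array}. For $1\le i\le n$, the $n-i+1$ suffixes of length at least $i$ fall into $p_w(i)$ consecutive groups according to their first $i$ letters. Hence exactly $n-i+1-p_w(i)$ entries of the array are at least $i$. So $a_k(n)$ also counts the multisets of entries (histograms) of LCP arrays.

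\subsection{A problem on signed partitions}
The following description is the most convenient one for counting.

\begin{definition}[Signed partition of a word]\label{def:signed}
For a word $w$ of length $n$ and $1\le j\le n$, put
\[ d_j(w)=2p_w(j)-p_w(j-1)-p_w(j+1). \]
For a periodic infinite word $z$, define $d_j(z)$ by the same formula for all $j\ge1$.
\end{definition}

For every eventually constant sequence $q$ with limit $q(\infty)$, summation by parts gives
\begin{equation}\label{eq:parts}
q(\infty)-q(i)=\sum_{j>i}(j-i)\bigl(2q(j)-q(j-1)-q(j+1)\bigr).
\end{equation}
If $z$ is periodic with least period $N$, then $p_z(i)=N$ for $i\ge N$. Therefore
\begin{equation}\label{eq:recover}
p_z(i)=N-\sum_{j>i}(j-i)\,d_j(z),\qquad \sum_{j\ge1}j\,d_j(z)=N-1.
\end{equation}
In particular, the numbers $d_j(z)$ determine $N$ and $p_z$.

Finite words reduce to periodic ones. Let $\#$ be a new letter and put $z=(w\#)^\infty$. This word has least period $n+1$, and exactly $\min(i,n+1)$ of its factors of length $i$ contain $\#$. Thus $p_z(i)=p_w(i)+\min(i,n+1)$, and
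\begin{equation}\label{eq:reduction}
d_j(z)=d_j(w)\quad(1\le j\le n),\qquad d_j(z)=0\quad(j>n).
\end{equation}
It follows that the numbers $d_j(w)$ determine $p_w$ and satisfy $\sum_j j\,d_j(w)=n$. We read them as a partition of $n$ in which the part $j$ has the possibly negative multiplicity $d_j(w)$.

\subsection{An example}
We have $a_2(5)=4$. Here is one word for each of the four sequences, together with the other descriptions.
\[
\begin{array}{|c|c|c|c|}\hline
w&\text{complexity sequence}&\text{LCP entries}&\text{signed partition}\\ \hline
00000&(1,1,1,1,1)&1,2,3,4&5\\
00001&(2,2,2,2,1)&0,1,2,3&4+1\\
00011&(2,3,3,2,1)&0,1,1,2&3+2\\
00110&(2,4,3,2,1)&0,1,1,1&2+2+2-1\\ \hline
\end{array}
\]
For $n=1,\ldots,7$, the values of $a_2(n)$ are $1,2,2,3,4,5,7$, see \cite{Vogel}. Those of $a_2^\circ(n)$ are $1,2,2,4,3,7,6$, see \cite{OEIS}.

\subsection{An observation}
Let $n=j_1+\cdots+j_r$ be an ordinary partition, and let $w=\alpha_1^{j_1}\cdots\alpha_r^{j_r}$ with distinct letters $\alpha_1,\ldots,\alpha_r$. Only powers of a letter occur more than once in $w$, so
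\[ n-i+1-p_w(i)=\sum_{s=1}^r\max(j_s-i,0)\qquad(0\le i\le n+1). \]
Hence the signed partition of $w$ is the partition we started with. Over an unrestricted alphabet there are therefore at least $\exp(c\sqrt n)$ complexity sequences, for some $c>0$. The question is how much is gained from negative multiplicities.

\subsection{The growth of $a_k(n)$}
It is a well-known problem to describe the functions that occur as complexity functions. See Ferenczi \cite{Ferenczi} for infinite words, and Anisiu and Cassaigne \cite{AnisiuCassaigne} for finite ones. De Luca \cite{deLuca} showed that the complexity sequence of a finite word is nondecreasing up to some point and then decreases in steps of one. One also has $p_w(i+j)\le p_w(i)p_w(j)$, and in an initial range each first difference is at most $k$ times the previous one, see \cite[Section~3]{Vogel}.

These conditions still allow exponentially many sequences, since they permit the slopes $1$ and $2$ to be mixed freely. For binary trees in general, the number of profiles does grow exponentially, as shown by Flajolet and Prodinger \cite{FlajoletProdinger}.

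Vogel \cite{Vogel} listed the determination of $a_k(n)$ as an open problem. She also recorded the conjecture of Enayati and Green \cite[Conjecture~7.1]{Vogel} that
\begin{equation}\label{eq:conjecture}
a_2(n)\sim2^{n/2}.
\end{equation}
We are not aware of any earlier proof or disproof of \eqref{eq:conjecture}. We will see that it is false, and that the correct order of $\log a_k(n)$ is $\sqrt{n\log n}$.

\subsection{A note on string algorithms}
The closest earlier results come from the analysis of algorithms. An entry of the LCP array is called \emph{irreducible} if its two suffixes are preceded by different letters. K\"arkk\"ainen, Manzini and Puglisi \cite{KMP} proved that the irreducible entries have sum at most $2n\log_2n$. K\"arkk\"ainen, Kempa and Pi\k{a}tkowski \cite{KKP} improved this to $n\log_2n+O(n)$. Kempa and Kociumaka \cite{KempaKociumaka} gave bounds and extremal examples for highly repetitive words.

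Each irreducible entry accounts for two changes in the slope of $p_w$, see Fischer \cite{Fischer}. Combining this fact with \cite{KMP} or \cite{KKP}, one can derive Theorem~\ref{thm:differences} below, and hence our upper bound, with weaker constants. We give a direct proof, which yields the sharp inequality. For the lower bound single extremal words do not suffice: we need a large family of words that can be told apart by their complexity alone.

\section{Results}

Throughout, $\log$ is the natural logarithm. Our first result limits the amount of cancellation in the signed partition of a word. It holds over every alphabet.

\begin{theorem}\label{thm:differences}
If $z$ is a periodic infinite word with least period $N$, then
\begin{equation}\label{eq:periodic-bound}
\sum_{j\ge1}j\,|d_j(z)|\le N\log_2N-N+1,
\end{equation}
with equality for binary de Bruijn sequences. If $w$ is a word of length $n$, then
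\begin{equation}\label{eq:finite-bound}
\sum_{j=1}^n j\,|d_j(w)|\le(n+1)\log_2(n+1)-n.
\end{equation}
\end{theorem}

Our main result gives the order of growth of both counting functions.

\begin{theorem}\label{thm:asymptotics}
For all $k\ge2$ and $n\ge4$,
\begin{equation}\label{eq:main}
\left(\frac1{\sqrt8}-O\Bigl(\frac{\log\log n}{\log n}\Bigr)\right)\sqrt{n\log_2n}
\;\le\;\log_2a_k(n)\;\le\;\frac{\pi}{\log2}\sqrt{n\log_2n},
\end{equation}
where the implied constant is absolute. The same bounds hold for $a_k^\circ(n)$.
\end{theorem}

In particular, $a_k(n)^{1/n}\to1$, so \eqref{eq:conjecture} fails. Explicitly, the upper bound gives $a_k(n)<2^{n/2}$ as soon as $n/\log_2n>4\pi^2/\log^22=82.16\ldots$, which holds for all $n\ge800$.

The bounds are uniform in $k$, so they also cover unrestricted alphabets. In terms of storage, $\Theta(\sqrt{n\log n})$ bits are necessary and sufficient to encode the complexity sequence of a word of length $n$.

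The two constants in \eqref{eq:main} are $0.353\ldots$ and $4.532\ldots$. We do not claim that either is optimal, and we do not prove that $\log a_k(n)/\sqrt{n\log n}$ converges.

\section{Second Differences}

In this section we prove Theorem~\ref{thm:differences} by comparing two known formulas. Cassaigne \cite{Cassaigne} expressed the second difference of the complexity function as a sum over the two-sided extensions of factors. The second difference of the block entropy is a similar sum, namely a conditional mutual information, cf.\ \cite{CrutchfieldFeldman}. We derive what we need of both.

\begin{proof}[Proof of Theorem~\ref{thm:differences}]
Extend $z$ periodically in both directions. For a word $u$, let $c(u)$ be the number of positions modulo $N$ at which $u$ occurs; the empty word has $c=N$. Put $\varphi(x)=x\log_2x$, with $\varphi(0)=0$, and
\[ \Phi(i)=\sum_{|u|=i}\varphi(c(u)). \]
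Then $\Phi(0)=N\log_2N$. As $N$ is the least period, $\Phi(i)=0$ for $i\ge N$.

Fix a factor $u$. For letters $\alpha$ and $\beta$, write
\[ c_{\alpha\beta}=c(\alpha u\beta),\qquad
r_\alpha=c(\alpha u)=\sum_\beta c_{\alpha\beta},\qquad
s_\beta=c(u\beta)=\sum_\alpha c_{\alpha\beta}. \]
Consider the bipartite graph with a left vertex $\alpha$ whenever $r_\alpha>0$, a right vertex $\beta$ whenever $s_\beta>0$, and an edge $\alpha\beta$ whenever $c_{\alpha\beta}>0$. Define
\begin{align*}
e(u)&=\#\{\text{vertices}\}-\#\{\text{edges}\}-1,\\
I(u)&=\sum_{\alpha,\beta}\varphi(c_{\alpha\beta})-\sum_\alpha\varphi(r_\alpha)-\sum_\beta\varphi(s_\beta)+\varphi(c(u)).
\end{align*}
Summing over the factors of length $j-1$ yields
\begin{equation}\label{eq:two-sums}
\sum_{|u|=j-1}e(u)=d_j(z),\qquad
\sum_{|u|=j-1}I(u)=\Phi(j+1)-2\Phi(j)+\Phi(j-1).
\end{equation}

Let $\kappa\ge1$ be the number of connected components of the graph. We claim that
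\begin{equation}\label{eq:local}
e(u)\le\kappa-1\le\tfrac12I(u).
\end{equation}
The first inequality holds because each component contains a spanning tree.

For the second, let $n_K\ge1$ be the sum of the $c_{\alpha\beta}$ over the edges of a component $K$. Then $\sum_Kn_K=c(u)$, and
\[
I(u)=\sum_K\;\sum_{\alpha\beta\in K}c_{\alpha\beta}\log_2\frac{c_{\alpha\beta}\,n_K}{r_\alpha s_\beta}
\;+\;\varphi\Bigl(\sum_Kn_K\Bigr)-\sum_K\varphi(n_K).
\]
Since $\log x\ge1-1/x$, the inner sum belonging to $K$ is at least
\[ \frac1{\log2}\Bigl(n_K-\frac1{n_K}\sum_{\alpha\beta\in K}r_\alpha s_\beta\Bigr). \]
This is nonnegative, because the $r_\alpha$ and the $s_\beta$ of $K$ each add up to $n_K$. Next, the function $\varphi(x+y)-\varphi(x)-\varphi(y)$ increases in both variables and equals $2$ at $x=y=1$. Merging the components one at a time, we obtain
\[ \varphi\Bigl(\sum_Kn_K\Bigr)-\sum_K\varphi(n_K)\ge2(\kappa-1). \]
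This proves \eqref{eq:local}.

Write $d_j^+=\max(d_j(z),0)$. From \eqref{eq:two-sums} and \eqref{eq:local} we get
\[ 2d_j^+\le\Phi(j+1)-2\Phi(j)+\Phi(j-1). \]
We multiply by $j$, sum over $j$, and apply \eqref{eq:parts} with $q=\Phi$ and $i=0$. This gives
\begin{equation}\label{eq:positive}
2\sum_{j\ge1}j\,d_j^+\le\Phi(0)=N\log_2N.
\end{equation}
By \eqref{eq:recover}, we have $\sum_jj\,|d_j(z)|=2\sum_jj\,d_j^+-(N-1)$, and \eqref{eq:periodic-bound} follows.

A binary de Bruijn sequence of order $h\ge1$ has $N=2^h$ and $p_z(i)=\min(2^i,N)$. The only positive $d_j(z)$ is $d_h(z)=N/2$, so \eqref{eq:positive} is an equality. Finally, \eqref{eq:finite-bound} follows from \eqref{eq:periodic-bound} and \eqref{eq:reduction}.
\end{proof}

\section{Asymptotics}

For the upper bound it remains to count signed partitions. We use the usual generating function estimate.

\begin{lemma}\label{lem:count}
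Let $M>0$. At most $\exp(\pi\sqrt M)$ integer sequences $(d_j)_{j\ge1}$ satisfy $\sum_jj\,|d_j|\le M$.
\end{lemma}

\begin{proof}
For every $t>0$, the number of these sequences is at most
\[ e^{tM}\prod_{j\ge1}\sum_{d\in\mathbb Z}e^{-tj|d|}
=e^{tM}\prod_{j\ge1}\frac{1+e^{-tj}}{1-e^{-tj}}. \]
The logarithm of the last product is
\[ \sum_{r\text{ odd}}\frac{2}{r(e^{tr}-1)}\le\frac2t\sum_{r\text{ odd}}\frac1{r^2}=\frac{\pi^2}{4t}. \]
Now take $t=\pi/(2\sqrt M)$.
\end{proof}

We turn to the lower bound. Fix an integer $h\ge2$, and put
\[ m=(h+1)2^h,\qquad V=\{0,1\}^{h+1}. \]
A \emph{gate} is a pair $(u,v)$ of binary words with $|u|+|v|=h$. There are $m$ gates. A \emph{setting} is a map $\sigma$ from the gates to $\{0,1\}$, and $\mathbf0$ denotes the zero setting.

Let $x$ and $y$ be binary words of length at most $h+1$. The pair $(x,y)$ \emph{passes through} the gate $(u,v)$ if there are letters $\alpha$ and $\beta$ such that $u\alpha$ is a prefix of $x$ and $v\beta$ is a prefix of $y$. The pair is \emph{$\sigma$-admissible} if
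\[ \alpha+\beta\equiv\sigma(u,v)\pmod2 \]
at every gate through which it passes.

The next lemma is a form of the known parametrisation of two-dimensional binary nets by signs, see Bilyk and Feldheim \cite{BilykFeldheim}. We include the short proof.

\begin{lemma}\label{lem:nets}
The $\sigma$-admissible pairs in $V\times V$ form the graph of a permutation $\theta_\sigma$ of $V$. A pair $(x',y')$ is $\sigma$-admissible if and only if, for some $x\in V$, the word $x'$ is a prefix of $x$ and $y'$ is a prefix of $\theta_\sigma(x)$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be admissible with $|y|\le h$, and append a letter to $y$. This creates at most one new condition, at the gate $(u,y)$ where $u$ is the prefix of $x$ of length $h-|y|$. The condition is present exactly when $|x|>h-|y|$. So at least one letter can be appended, and exactly one if $x\in V$. The same holds with $x$ and $y$ interchanged.

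Hence every admissible pair extends to an admissible pair in $V\times V$. Conversely, prefixes of an admissible pair form an admissible pair. A pair with an empty component is always admissible, so every element of $V$ has exactly one partner on either side.
\end{proof}

We now assign a length to each gate. Let $[u]$ be the integer with binary expansion $u$, which is $0$ for the empty word. For words of length at most $h$, put
\[ \lambda(u)=|u|\,2^{h+1}+2^{h-|u|}[u]+1,\qquad \mu(v)=|v|\,2^h+[v]+1. \]
Both functions take values in $\{1,\ldots,2m\}$, and both increase strictly when a letter is appended. For an integer $g\ge1$ and a gate $(u,v)$, define
\[ \ell_g(u,v)=gm+2+\lambda(u)+\mu(v),\qquad T_g=(g+2)m. \]

\begin{lemma}\label{lem:levels}
The numbers $\ell_g(u,v)$ are distinct for distinct triples $(g,u,v)$. Moreover, $\ell_f(u',v')<\ell_g(u,v)\le T_g$ for all gates $(u',v')$ and $(u,v)$ and all $f<g$, and the second inequality also holds for $g=1$.
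\end{lemma}

\begin{proof}
For a gate we have $\lambda(u)+\mu(v)=(h+|u|)2^h+[uv]+2$. As $(u,v)$ runs through the gates, $|u|2^h+[uv]$ takes each of the values $0,\ldots,m-1$ once. So $\ell_g$ is a bijection from the gates onto the integers from $gm+h2^h+4$ to $(g+1)m+h2^h+3$. Finally, $h2^h+3\le m$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $h\ge2$ and $J\ge1$, and suppose that $n\ge2^{h+2}m(J+4)^2$. Then
\[ a_2(n)\ge2^{Jm}\qquad\text{and}\qquad a_2^\circ(n)\ge2^{Jm}. \]
\end{proposition}

The idea is to build the profile of the suffix trie one level at a time. We use $J$ copies of the system of gates, and the gate $(u,v)$ in copy $g$ is responsible for the level $\ell_g(u,v)$. Switching it on adds exactly two vertices at this level and none above it. It may affect deeper levels, but this does no harm, since we compare two words at the first gate where they differ. The word is made of long pieces, each of which passes through $h+1$ gates. This sharing produces the logarithm in Theorem~\ref{thm:asymptotics}.

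\begin{proof}
We first construct the words. For $x=x_1\cdots x_{h+1}\in V$, let $A(x)$ be the binary word of length $2m$ which has the letter $x_{t+1}$ at position $\lambda(x_1\cdots x_t)$ for $0\le t\le h$, and zeros elsewhere. Define $B(y)$ in the same way, with $\mu$ in place of $\lambda$. Let $A_i(x)$ and $B_i(y)$ be the prefixes of length $i$ of $A(x)0^\infty$ and $B(y)0^\infty$.

If distinct words $x,\tilde x\in V$ have the longest common prefix $u$, then $A(x)$ and $A(\tilde x)$ first differ at position $\lambda(u)$, because $\lambda$ increases along prefixes. Thus
\begin{equation}\label{eq:prefix}
A_i(x)=A_i(\tilde x)\iff i<\lambda(u).
\end{equation}
The same statement holds for $B$ and $\mu$.

Denote reversal by a superscript $R$. For $g\ge1$ and $x,y\in V$, define the \emph{core} $C_g$ and the \emph{lane} $L_g(x,y)$ by
\[ C_g=0\,1^{gm}\,0,\qquad L_g(x,y)=A(x)^R\,C_g\,B(y). \]
For a setting $\sigma$, define the \emph{block}
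\[ W_g(\sigma)=\prod_{x\in V}\Bigl(0^{T_g}\,L_g\bigl(x,\theta_{\mathbf0}(x)\bigr)\;0^{T_g}\,L_g\bigl(x,\theta_\sigma(x)\bigr)\Bigr), \]
where the product is concatenation in lexicographic order of $x$. Its length is $2^{h+2}((2g+6)m+2)$. For a tuple $\bsig=(\sigma_1,\ldots,\sigma_J)$ of settings, put
\[ w(\bsig)=0^{T_J}\,W_1(\sigma_1)\cdots W_J(\sigma_J)\,0^r, \]
where $r\ge T_J$ is chosen to make the length equal to $n$. This is possible, since
\[ 2(J+2)m+2^{h+2}\bigl((J^2+7J)m+2J\bigr)\le2^{h+2}m(J+4)^2\le n. \]
There are $2^{Jm}$ tuples, and we show that they give different complexity sequences.

Let $\bsig\ne\btau$. Among the triples $(g,u,v)$ with $\sigma_g(u,v)\ne\tau_g(u,v)$, choose the one for which $\ell=\ell_g(u,v)$ is smallest. By symmetry we may assume that $\sigma_g(u,v)=0$ and $\tau_g(u,v)=1$. We will prove that
\begin{equation}\label{eq:plus-two}
p_{w(\btau)}(\ell)=p_{w(\bsig)}(\ell)+2.
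\end{equation}
For $\alpha,\beta\in\{0,1\}$, put
\[ F_{\alpha\beta}=A_{\lambda(u)}(x)^R\,C_g\,B_{\mu(v)}(y), \]
where $x\in V$ begins with $u\alpha$ and $y\in V$ begins with $v\beta$. By \eqref{eq:prefix}, this word does not depend on the choice of $x$ and $y$. It has length $\ell$, first letter $\alpha$ and last letter $\beta$. In particular, the four words $F_{\alpha\beta}$ are distinct.

\medskip
\emph{Step 1. Apart from the $F_{\alpha\beta}$, the words $w(\bsig)$ and $w(\btau)$ have the same factors of length $\ell$.}

Consider an occurrence of a factor $F$ of length $\ell$ in one of the two words. By Lemma~\ref{lem:levels} and the minimality of $\ell$, we have $\sigma_f=\tau_f$ for all $f<g$. So the two words agree up to the start of the first lane of block $g$. If the occurrence lies in this common prefix, or if $F=0^\ell$, then $F$ is a factor of both words.

Otherwise the occurrence meets a lane $L_f(x,y)$ of a block $f\ge g$. Every such lane has at least $T_g\ge\ell$ separating zeros on either side. So the occurrence lies inside $0^\ell L_f(x,y)0^\ell$.

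If it does not cover the whole core, then $F$ is a factor of
\[ 0^\ell A(x)^R\,0\,1^{fm}\qquad\text{or}\qquad 1^{fm}\,0\,B(y)\,0^\ell. \]
Both of these occur in both words, because both words contain the lanes $L_f(x,\theta_{\mathbf0}(x))$ and $L_f(\theta_{\mathbf0}^{-1}(y),y)$. If $y=\theta_{\mathbf0}(x)$, then the lane itself belongs to both words, and so does $F$.

In the remaining case, $(x,y)$ is admissible for $\sigma_f$ or for $\tau_f$, and
\[ F=A_i(x)^R\,C_f\,B_j(y),\qquad i+j+fm+2=\ell. \]
Let $x'$ be the longest prefix of $x$ all of whose proper prefixes $u'$ satisfy $\lambda(u')\le i$. Define $y'$ in the same way from $y$, $\mu$ and $j$. Either $x'=x$ or $\lambda(x')>i$. So \eqref{eq:prefix} shows that $A_i(\tilde x)=A_i(x)$ for every $\tilde x\in V$ beginning with $x'$. Likewise, $B_j(\tilde y)=B_j(y)$ for every $\tilde y\in V$ beginning with $y'$.

Every gate $(u',v')$ through which $(x',y')$ passes has $\lambda(u')\le i$ and $\mu(v')\le j$, and hence $\ell_f(u',v')\le\ell$. Suppose that this inequality is always strict. Then $\sigma_f$ and $\tau_f$ agree at all these gates, so $(x',y')$ is admissible for both settings. By Lemma~\ref{lem:nets}, block $f$ of each word contains a lane $L_f(\tilde x,\tilde y)$ in which $\tilde x$ begins with $x'$ and $\tilde y$ begins with $y'$. Thus $F$ occurs in both words.

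Suppose instead that $\ell_f(u',v')=\ell$ for one of these gates. Then $(f,u',v')=(g,u,v)$ by Lemma~\ref{lem:levels}. This forces $i=\lambda(u)$ and $j=\mu(v)$, so $F$ is one of the $F_{\alpha\beta}$.

\medskip
\emph{Step 2. Two of the $F_{\alpha\beta}$ occur in $w(\bsig)$, and all four occur in $w(\btau)$.}

The words $A(x)$ and $B(y)$ contain at most $h+1<m$ ones, and different lanes are separated by zeros. Hence $C_g$ occurs only as the core of a lane in block $g$. By \eqref{eq:prefix}, the word $F_{\alpha\beta}$ occurs around the core of $L_g(x,y)$ if and only if $x$ begins with $u\alpha$ and $y$ begins with $v\beta$.

The pair $(u\alpha,v\beta)$ passes through the gate $(u,v)$ and no other. By Lemma~\ref{lem:nets}, the word $F_{\alpha\beta}$ therefore occurs in $w(\bsig)$ if and only if
\[ \alpha+\beta\equiv0\quad\text{or}\quad\alpha+\beta\equiv\sigma_g(u,v)\pmod2. \]
The same criterion holds for $\btau$. So $F_{00}$ and $F_{11}$ occur in both words, while $F_{01}$ and $F_{10}$ occur only in $w(\btau)$.

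\medskip
Steps 1 and 2 prove \eqref{eq:plus-two}, and with it the bound for $a_2(n)$. Each of our words $w$ begins and ends with $0^{T_J}$, and $\ell\le T_J$. Hence $w$ and $w^\infty$ have the same factors of length $\ell$, which gives the bound for $a_2^\circ(n)$.
\end{proof}

It remains to combine these results and to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
For $n\ge4$ we have
\[ (n+1)\log_2(n+1)-n\log_2n\le\log_2(n+1)+\log_2e\le n. \]
So the right-hand side of \eqref{eq:finite-bound} is at most $n\log_2n$. The same is true of the right-hand side of \eqref{eq:periodic-bound} for every $N\le n$. In both cases the signed partition determines the complexity function. Lemma~\ref{lem:count} with $M=n\log_2n$ now gives the upper bound for $a_k(n)$ and for $a_k^\circ(n)$.

For the lower bound we may assume that $k=2$ and that $n$ is large. Put
\[ H=\Bigl\lfloor\tfrac12\log_2n-\tfrac32\log_2\log_2n\Bigr\rfloor,\qquad
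h=H-1,\qquad J=\Bigl\lfloor2^{-H}\sqrt{n/H}\Bigr\rfloor-4. \]
Then $m=H2^{H-1}$ and $2^{-H}\sqrt{n/H}\ge\log_2n$. In particular, $h\ge2$ and $J\ge1$. Moreover,
\[ 2^{h+2}m(J+4)^2=H4^H(J+4)^2\le n. \]
By Proposition~\ref{prop:lower}, both $\log_2a_2(n)$ and $\log_2a_2^\circ(n)$ are at least
\[ Jm\ge\frac12\sqrt{nH}\Bigl(1-\frac5{\log_2n}\Bigr)
=\left(\frac1{\sqrt8}-O\Bigl(\frac{\log\log n}{\log n}\Bigr)\right)\sqrt{n\log_2n}.\qedhere \]
\end{proof}

\end{document}
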